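\documentclass[12pt]{amsart}

\usepackage{amsthm}
\usepackage{amssymb}
\usepackage{cite}
\usepackage{fullpage}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\title{Antichains in random set-systems via double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\def\le{\leqslant}
\def\ge{\geqslant}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}
\def\P{\mathcal{P}}
\def\N{\mathbb{N}}
\def\eps{\varepsilon}

\begin{document}

\begin{abstract}
We give a short, self-contained proof that if $pn \to \infty$, then with high probability the maximum size of a family with no $k$-chain in a $p$-random subset of the Boolean lattice is $(k-1+o(1))p\binom{n}{\lfloor n/2 \rfloor}$. Containers and supersaturation are replaced by one double count, which compares the numbers of antichains of two consecutive sizes.
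\end{abstract}

\maketitle

\section{Introduction}

Let $\P(n)$ be the power set of $[n] = \{1,\ldots,n\}$, and write $N = \binom{n}{\lfloor n/2 \rfloor}$ throughout. By Sperner's theorem~\cite{Sperner} from 1928, an antichain in $\P(n)$ has at most $N$ members. Its extension by Erd\H{o}s~\cite{Erdos} says that no family without a $k$-chain is larger than the union of the $k-1$ middle layers.

The purpose of this note is to give an elementary proof of the random version of these results. Let $\P(n,p)$ be obtained by keeping each member of $\P(n)$ independently with probability~$p$. The following theorem is due to Collares Neto and Morris~\cite{CM}; the case $k=2$ was proved independently by Balogh, Mycroft and Treglown~\cite{BMT}.

\begin{thm}\label{thm:main}
Fix an integer $k \ge 2$, and suppose that $p = p(n)$ satisfies $pn \to \infty$. Then, with high probability as $n \to \infty$, the maximum size of a sub-family of $\P(n,p)$ with no $k$-chain is
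$$\big( k - 1 + o(1) \big) pN.$$
\end{thm}

The hypothesis cannot be weakened: Osthus~\cite{Osthus} showed that if $p = C/n$ for a constant $C$, then $\P(n,p)$ typically contains an antichain of size $\big(1 + e^{-C/2} + o(1)\big)pN$. As observed in~\cite{CM}, where the remark is credited to Riordan, the whole difficulty lies in the case $k = 2$, and so we shall work with antichains until the last step.

The model $\P(n,p)$ goes back to R\'enyi~\cite{Renyi}. Its largest antichain was studied by Kohayakawa and Kreuter~\cite{KK} and by Osthus~\cite{Osthus}, who conjectured the case $k=2$ of Theorem~\ref{thm:main} and proved it when $pn/\log n \to \infty$. For constant $p$, much more is now known about the extremal families, through the work of Hamm and Kahn~\cite{HK}, Balogh and Krueger~\cite{BK} and Yang~\cite{Yang}.

Both original proofs use the container method. Collares Neto and Morris prove a balanced supersaturation theorem for chains, and then iterate the hypergraph container lemma. The proof of Balogh, Mycroft and Treglown is the simplest earlier one that we know of. It starts from Kleitman's supersaturation theorem~\cite{Kleitman}, builds graph containers by a two-phase maximum-degree algorithm, and ends with Chernoff's inequality and a union bound over pairs of fingerprints. Noel, Scott and Sudakov~\cite{NSS} developed this approach for other posets, using random chains to obtain supersaturation.

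We shall not need to count the comparable pairs in any family, nor to construct fingerprints or containers. Our tool is instead the following inequality, in which $a_s$ denotes the number of antichains of size $s$ in $\P(n)$.

\begin{thm}\label{thm:ratio}
For all integers $n,r \ge 1$ and $s \ge 2$,
$$\bigg( s - \frac{2^r r! \, N}{n^r} \bigg) a_s \le rN a_{s-1}.$$
\end{thm}

For comparison, the sub-families of a middle layer satisfy $s\binom{N}{s} = (N-s+1)\binom{N}{s-1}$. The main point in the proof of Theorem~\ref{thm:ratio} is that the sets which lie exactly $r$ levels above one member of a family, and above no other member, themselves form an antichain.

Iterating Theorem~\ref{thm:ratio} gives $a_s \le \big((1+o(1))N\big)^s/s!$ for $s \gg N/n$, and Theorem~\ref{thm:main} then follows from Markov's inequality. This estimate on $a_s$ is not new: for $N/n \ll s \ll N$ it appears in~\cite[Proposition~3]{BMT}, as a further consequence of the containers constructed there. We have also borrowed several ideas. The random chain is Lubell's~\cite{Lubell}. Deleting one element of an independent set and averaging over the ways to replace it is familiar from the occupancy method, see for example~\cite{DJPR}. Bounding an upper tail by counting subsets of a given size is a standard device, see~\cite{SSS}. Finally, our use of two values of $r$ corresponds to the coarse and fine stages of~\cite{BMT,CM}.

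We derive the estimate on $a_s$ in Section~\ref{sec:counting}. Section~\ref{sec:private} contains the proof of Theorem~\ref{thm:ratio}, and Section~\ref{sec:proof} that of Theorem~\ref{thm:main}.

\section{Counting antichains}\label{sec:counting}

It is convenient to count \emph{ordered} antichains, that is, sequences of distinct and pairwise incomparable sets. There are $b_s := s! \, a_s$ of these of length $s$, and $b_0 = 1$. The following consequence of Theorem~\ref{thm:ratio} is all that we shall use.

\begin{cor}\label{cor:count}
Let $0 < \eps < 1$ and let $n$ be sufficiently large. Then, for every $s \in \N$,
$$b_s \le 2^{24N/(\eps n)} \big( (1+\eps) N \big)^s.$$
\end{cor}

\begin{proof}
For each $j \ge 1$ we have
\begin{align*}
b_j &\le 2^n \, b_{j-1} && \text{always,}\\
b_j &\le 4N \, b_{j-1} && \text{if } j > 16N/n^2,\\
b_j &\le (1+\eps)N \, b_{j-1} && \text{if } j > 4N/(\eps n).
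\end{align*}
The first bound is trivial. The second follows from Theorem~\ref{thm:ratio} with $r = 2$, since $j - 8N/n^2 \ge j/2$. The third follows from the case $r = 1$, since $j - 2N/n \ge (1-\eps/2)j \ge j/(1+\eps)$. Using, for each $j \le s$, the last of these bounds that applies, we obtain
\[
b_s \le (2^n)^{16N/n^2} \cdot 4^{4N/(\eps n)} \cdot \big( (1+\eps)N \big)^s \le 2^{24N/(\eps n)} \big( (1+\eps) N \big)^s. \qedhere
\]
\end{proof}

\section{Private supersets}\label{sec:private}

We now prove Theorem~\ref{thm:ratio}, so fix $n, r \ge 1$. We would like to say that an antichain $\B$ can be extended by a new set $F$ in at most $rN$ ways. This is false in general, but it becomes true if $F$ is weighted by the proportion of its supersets, $r$ levels up, that contain a member of $\B$ (Lemma~\ref{lem:add}). We then show that the weighting loses very little (Lemma~\ref{lem:delete}).

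Let $\emptyset = X_0 \subsetneq X_1 \subsetneq \cdots \subsetneq X_n = [n]$ be a uniformly random maximal chain, and put $X_i = [n]$ for $i > n$. By symmetry, the chain passes through a given set $F$ with probability $\binom{n}{|F|}^{-1} \ge 1/N$.

\begin{defn}
The \emph{weight} of a set $F \in \P(n)$ with respect to a non-empty family $\B \subseteq \P(n)$ is
$$w(F,\B) := \mathbb{P}\big( X_{|F|+r} \supseteq B \text{ for some } B \in \B \;\big|\; X_{|F|} = F \big).$$
\end{defn}

The first lemma bounds the total weight of the sets that can be added to an antichain.

\begin{lemma}\label{lem:add}
For every non-empty $\B \subseteq \P(n)$, the sum of $w(F,\B)$ over all sets $F$ containing no member of $\B$ is at most $rN$.
\end{lemma}

\begin{proof}
For each such $F$, let $E_F$ be the event that $X_{|F|} = F$ and $X_{|F|+r}$ contains a member of $\B$. Then $\mathbb{P}(E_F) \ge w(F,\B)/N$. Let $X_j$ be the first set of the chain that contains a member of $\B$. If $E_F$ occurs, then $F = X_i$ for some $j - r \le i < j$. Hence at most $r$ of the events occur together, and so $\sum_F \mathbb{P}(E_F) \le r$.
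\end{proof}

The second lemma says that most members of a large family have weight close to $1$ with respect to the others.

\begin{lemma}\label{lem:delete}
For every $\A \subseteq \P(n)$ with $|\A| \ge 2$,
$$\sum_{F \in \A} w\big(F, \A \setminus \{F\}\big) \ge |\A| - \frac{2^r r! \, N}{n^r}.$$
\end{lemma}

\begin{proof}
Call $G \in \P(n)$ a \emph{private superset} of $F \in \A$ if $|G| = |F| + r$ and $F$ is the unique member of $\A$ contained in $G$. Suppose that $G \subseteq G'$ are private supersets of $F$ and $F'$ respectively. Then $F \subseteq G'$, so $F = F'$, and comparing sizes gives $G = G'$. Thus distinct members of $\A$ have no private superset in common, and all the private supersets together form an antichain. The random chain meets this antichain at most once, so
\begin{equation}\label{eq:lym}
\sum_{F \in \A} \; \sum_{G \text{ private for } F} \binom{n}{|G|}^{-1} \le 1.
\end{equation}

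Write $u(F) = 1 - w\big(F, \A \setminus \{F\}\big)$ and $i = |F|$. If $i > n - r$ then $u(F) = 0$, because $X_{i+r} = [n]$ contains another member of $\A$. Otherwise $F$ has exactly $u(F)\binom{n-i}{r}$ private supersets, and so its contribution to~\eqref{eq:lym} is
$$u(F) \cdot \frac{\binom{n-i}{r}}{\binom{n}{i+r}} = u(F) \cdot \frac{\binom{n+r}{r}}{\binom{n+r}{i+r}} \ge u(F) \cdot \frac{n^r/r!}{2^r N}.$$
Here the first two fractions both equal $(n-i)!\,(i+r)!/(n!\,r!)$, and $\binom{n+r}{i+r} \le 2^r N$ by $r$ applications of Pascal's rule. It follows that $\sum_{F \in \A} u(F) \le 2^r r! \, N/n^r$, which is the assertion of the lemma.
\end{proof}

It remains to add up the same weights in two ways.

\begin{proof}[Proof of Theorem~\ref{thm:ratio}]
Let $W$ be the sum of $w\big(F,\A \setminus \{F\}\big)$ over all antichains $\A$ of size $s$ and all $F \in \A$. Grouping the terms according to $\A$, Lemma~\ref{lem:delete} gives
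$$W \ge \bigg( s - \frac{2^r r! \, N}{n^r} \bigg) a_s.$$
Now group them according to $\B = \A \setminus \{F\}$. This is an antichain of size $s-1$, and $F$ contains none of its members, so Lemma~\ref{lem:add} gives $W \le rN a_{s-1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

One large antichain in $\P(n,p)$ would contain far more small antichains than Corollary~\ref{cor:count} allows us to expect in the whole of $\P(n,p)$. We finish by making this precise.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $0 < \eps < 1$, put $s = \lceil \eps pN \rceil$, and let $Y$ be the number of ordered antichains of length $s$ in $\P(n,p)$, so that $\mathbb{E}(Y) = p^s b_s$. If $\P(n,p)$ contains an antichain of size $m \ge (1+3\eps)pN$, then
$$Y \ge m(m-1)\cdots(m-s+1) \ge \big( (1+2\eps)pN \big)^s.$$
By Markov's inequality and Corollary~\ref{cor:count}, this has probability at most
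$$2^{24N/(\eps n)} \bigg( \frac{1+\eps}{1+2\eps} \bigg)^s \le \exp\bigg( \frac{24N}{\eps n} - \frac{\eps^2 pN}{3} \bigg),$$
where we used $(1+\eps)/(1+2\eps) \le 1 - \eps/3$. The right-hand side tends to zero, since $pn \to \infty$ and $N \ge n$.

A family with no $k$-chain is exhausted by removing its minimal members $k-1$ times, and is therefore a union of $k-1$ antichains. So, with high probability, every such sub-family of $\P(n,p)$ has size at most $(k-1)(1+3\eps)pN$. As $\eps$ was arbitrary, this proves the upper bound.

For the lower bound, the $k-1$ middle layers of $\P(n)$ have $(k-1+o(1))N$ members and no $k$-chain. The number of these members that lie in $\P(n,p)$ is binomially distributed, with mean tending to infinity. By Chebyshev's inequality, it is $(k-1+o(1))pN$ with high probability.
\end{proof}

We remark that the same argument recovers the extension to smaller $p$ in~\cite[Theorem~2]{BMT}. Fix $t \in \N$, and take $r = t$ and $r = t+1$ in place of $r = 1$ and $r = 2$ in the proof of Corollary~\ref{cor:count}. This gives $b_s \le 2^{O_t(N/(\eps n^t))} \big( (1+\eps) tN \big)^s$. Markov's inequality with $s = \lceil \eps tpN \rceil$ then shows that if $pn^t \to \infty$, then with high probability every antichain in $\P(n,p)$ has size at most $(t+o(1))pN$.

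\end{document}
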